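\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\tilde{O}}

\title{Approximate Counting of Permutation Patterns\\ of Length up to Seven in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast one can estimate the number of copies of a length-$k$ permutation pattern in a sequence $f\colon[n]\to\R$. Ben-Eliezer, Mitrovi\'c, and Srivastava [2026] obtained a $(1+\eps)$-approximation in near-linear time for $k\le5$. For the next two lengths, the best known bounds were $\tO(n^{7/4})$ randomized time for $k=6$ [Ben-Eliezer and Even, 2026] and $\tO(n^2)$ time for $k=7$ [Beniamini and Lavee, 2025].

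We give a deterministic near-linear time $(1+\eps)$-approximation algorithm for every pattern of length $k\le7$. The proof uses no computer search. For $k\le6$, the algorithm also solves the colored problem, where each entry of the pattern has its own set of allowed positions. For $k=7$, we show that the colored problem is at least as hard as detecting a triangle in a sparse graph. Our algorithm avoids this obstacle through a supersaturated form of the Marcus--Tardos theorem: any subproblem that is too expensive to solve forces so many copies of the pattern that it can be ignored.
\end{abstract}

\section{Introduction}

Many statistics of a data sequence depend only on the relative order of its entries, and the basic ones are the counts of \emph{permutation patterns}. Let $f\colon[n]\to\R$ be a sequence and $\sigma$ a permutation of $[k]$. Indices $i_1<\dots<i_k$ form a \emph{copy} of $\sigma$ if $f(i_j)<f(i_\ell)$ holds exactly when $\sigma(j)<\sigma(\ell)$. Short patterns are of particular interest. Copies of $21$ are the inversions used to compare rankings, patterns of length four and five underlie classical independence tests \cite{EL21}, and counting $4$-patterns is equivalent to counting $4$-cycles in sparse graphs \cite{DG20}.

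\paragraph{Detection and exact counting.}
For every fixed $k$, Guillemot and Marx \cite{GM14} decide in $O(n)$ time whether a copy exists. Exact counting takes near-linear time for $k\le3$ \cite{EL21}, but for $k=4$ this would require a breakthrough on $4$-cycles. The current bounds are $O(n^{1.725})$ for $k=5$ \cite{BE26}, $\tO(n^2)$ for $k=6,7$ \cite{BL25}, and $n^{k/4+o(k)}$ in general \cite{BKM21}.

\paragraph{Approximate counting.}
Ben-Eliezer, Mitrovi\'c, and Srivastava \cite{BMS26} showed that a $(1+\eps)$-approximation can be computed deterministically in near-linear time for $k\le5$. For $k=5$ their proof is computer-assisted. Opler \cite{Opl26} then proved that approximate counting is W[1]-hard with parameter $k$, so such algorithms are not expected to exist for all $k$. Most recently, Ben-Eliezer and Even \cite{BE26} gave the first subquadratic approximation algorithm for $k=6$. It is randomized and runs in time $\tO(n^{7/4})$. For $k=7$, we know of no earlier approximation algorithm that beats exact counting.

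\subsection{Our Results}

These works leave the extent of the near-linear regime open.
\begin{center}
\emph{Up to which length can all patterns be approximately counted in near-linear time?}
\end{center}
We show that the answer is at least seven.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a pattern of length $k\le7$. There is a deterministic algorithm that, given $f\colon[n]\to\R$ and $\eps\in(0,1)$, runs in time $n\cdot(\eps^{-1}\log n)^{O(1)}$ and returns a number between $X/(1+\eps)$ and $X$, where $X$ is the number of $\sigma$-copies in $f$.
\end{theorem}

Up to length six we prove more. In the \emph{colored} problem, also called the partitioned problem, the input includes sets $C_1,\dots,C_k\subseteq[n]$, and we count only copies with $i_j\in C_j$ for all $j$.

\begin{theorem}\label{thm:six}
For $k\le6$, Theorem~\ref{thm:main} also holds for the colored problem.
\end{theorem}

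The length six is best possible here, under the standard conjecture that triangle detection has no near-linear time algorithm \cite{AV14}.

\begin{proposition}\label{prop:hard}
Detecting a triangle in a graph with $M$ edges reduces, in $O(M\log M)$ time, to detecting a colored copy of $1574263$ in a permutation of length $O(M)$.
\end{proposition}

Thus colored and uncolored approximate counting are conditionally separated at $k=7$. Under the same conjecture, Theorem~\ref{thm:main} cannot be obtained by plugging a worst-case colored detection algorithm into a counting-to-detection reduction such as \cite{DLM22}.

\subsection{Our Techniques}

A copy is defined by two chains of comparisons, one on positions and one on values. These comparisons form the incidence graph of the pattern \cite{AR08,BKM21}, which has $k$ vertices and $2k-2$ edges. Fixing a vertical and a horizontal dyadic separator, as in \cite{DG20,BMS26}, deletes two edges. We measure progress by the \emph{excess} of the graph, that is, its number of edges minus its number of vertices. After the two separators, the excess is $k-4$.

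\subsubsection{Contracting the graph (Section~\ref{sec:six})}
The algorithm of \cite{BMS26} fixes one point of the copy and sums over the others using coresets for monotone functions. We use such coresets to contract an edge of the graph, which produces a new weighted instance of near-linear size. When the excess is at most two, this process can get stuck only at $K_4$. In that case some vertex is still a point in the plane, so two of its three comparisons concern the same coordinate. A separator in that coordinate lets us finish.

\subsubsection{A third separator for $7$-patterns (Section~\ref{sec:seven})}
For $k=7$ we must delete one more edge. A further separator splits the instance into independent parts only if every vertex determines which separator is used. We give two operations that arrange this. They handle all but two types of configurations.

\subsubsection{Discarding expensive subproblems (Section~\ref{sec:exceptional})}
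The last two types reduce to summing over the triangles of a graph whose edges are occupied cells of a grid. If the degrees are small, we list the triangles. If they are large, the Marcus--Tardos theorem \cite{MT04} yields far more copies of $\sigma$ than the triangles could contribute, so we skip them. Guillemot and Marx \cite{GM14} use that theorem in a similar spirit, to certify that one copy exists.

\subsection{Discussion}
We have not optimized the exponent of $\eps^{-1}\log n$, and it is large. Our argument stops at seven because the four chains left by the two separators have eight ends. With seven vertices, two ends must share a vertex, and we rely on such vertices. With eight there need not be one.

\begin{question}
Can all $8$-patterns be approximately counted in near-linear time, possibly with randomization?
\end{question}

\section{Preliminaries}

We replace the values of $f$ by their ranks, keeping ties, and view the input as the points $(i,f(i))$. We assume $\eps\ge1/n$, since otherwise brute force is fast enough. The notation $\tO$ hides factors $(\eps^{-1}\log n)^{O(1)}$. Put $L=\lfloor\log_2n\rfloor+1$, and let $\delta$ be a sufficiently small constant multiple of $\eps$.

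A number $Z'$ \emph{estimates} $Z$ if $(1-O(\delta))Z\le Z'\le Z$. Estimates are preserved by nonnegative linear combinations, and by a bounded number of products and compositions. All of our reductions are nested to bounded depth.

\subsection{Comparison systems}

\begin{definition}[System]
A \emph{system} $S$ has $O(1)$ vertices, each with a list of \emph{items}. An item has a positive integer weight and $O(1)$ integer coordinates, all of magnitude $n^{O(1)}$. The system also has $O(1)$ \emph{comparisons}, each a strict or weak inequality between a coordinate of one vertex and a coordinate of another. The comparisons are the edges of a multigraph, the \emph{graph} of $S$.

A \emph{solution} chooses one item per vertex so that all comparisons hold. The \emph{value} $Z(S)$ is the sum, over all solutions, of the product of the chosen weights. The \emph{size} $|S|$ is the total number of items.
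\end{definition}

Systems of a given form are \emph{easy} if their value can be estimated deterministically in time $\tO(|S|)$. We say that $S$ \emph{reduces} to systems $S_i$ if in total time $\tO(|S|)$ we can construct them, together with coefficients $c_i\ge0$, so that $\sum_ic_iZ(S_i)$ estimates $Z(S)$. A system that reduces to easy systems is easy. So is a system whose connected components are easy, since their values multiply.

\begin{definition}[Chain system]
In a \emph{chain system}, each vertex has two coordinates, and the coordinates are partitioned into sequences called \emph{chains}. The comparisons are the strict inequalities between consecutive members of each chain. The system is \emph{axial} if each vertex has an $x$-coordinate and a $y$-coordinate, and no chain contains both kinds.
\end{definition}

A chain system with $r$ vertices and $t$ chains has $2r-t$ edges. Negating all coordinates in a chain reverses it, so we may orient each chain as we like. We often write a chain as the sequence of its vertices.

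The number of colored copies of $\sigma$ is the value of an axial system with $k$ vertices and two chains. Vertex $j$ has the unit-weight items $(i,f(i))$ for $i\in C_j$. The $x$-chain is $(1,\dots,k)$ and the $y$-chain is $(\sigma^{-1}(1),\dots,\sigma^{-1}(k))$.

\subsection{Range trees and coresets}

We store each list in a range tree. This takes near-linear time, and gives the total weight of the items in any axis-parallel box in $\tO(1)$ time. The next lemma is a standard form of the approximation of monotone functions by step functions \cite{Bir87,Har06,HKL14}, which \cite{BMS26} brought to pattern counting.

\begin{lemma}[Coreset]\label{lem:coreset}
Fix a list, a box, and a coordinate $\xi$. Let $W(t)$ be the weight of the items in the box with $\xi\le t$. In $\tO(1)$ time we can find $\tO(1)$ integers with positive integer weights such that, for every $t$, the weight of those that are at most $t$ estimates $W(t)$. The same holds with the order reversed.
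\end{lemma}
\begin{proof}
Let $t_0=-\infty$, and let $t_{i+1}$ be the least $t$ with $W(t)>(1+\delta)W(t_i)$, as long as one exists. There are $O(L/\delta)$ such numbers, and each is found by binary search. For $i\ge1$, give $t_i$ the weight $W(t_i)-W(t_{i-1})$. If $t_i$ is the last one not exceeding $t$, then the weight up to $t$ is $W(t_i)\in[W(t)/(1+\delta),W(t)]$.
\end{proof}

The nested use of coresets in \cite{BMS26} takes the following form in our language.

\begin{lemma}[Forest queries]\label{lem:forest}
Suppose the graph of $S$ is a forest. Given a box for each vertex, we can estimate in $\tO(1)$ time the value of $S$ restricted to the items in these boxes.
\end{lemma}
\begin{proof}
An isolated vertex contributes a factor given by one range query. Otherwise take a leaf, and replace its items by a coreset for its only comparison. Each of the $\tO(1)$ coreset values restricts the neighbor of the leaf to a smaller box. Recurse on the forest without the leaf.
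\end{proof}

\section{All $6$-Patterns via Contractions}\label{sec:six}

\subsection{Three Operations}

\begin{lemma}[Absorption]\label{lem:absorb}
Let $u,v$ be adjacent, and suppose that at most one edge at $v$ does not go to $u$. Then $S$ reduces to a system whose graph is obtained by merging $v$ into $u$ and deleting the edges between them. The other vertices keep their items.
\end{lemma}
\begin{proof}
Fix an item $p$ of $u$. The items of $v$ compatible with $p$ are those in a box. If all edges at $v$ go to $u$, multiply the weight of $p$ by the weight in this box, and discard $p$ if the result is zero.

Otherwise, the remaining edge compares a coordinate $\xi$ of $v$ with a third vertex. Take a coreset for $\xi$ in the box, in the direction of this comparison. Replace $p$ by one copy for each coreset value. The copy stores that value as a new coordinate, and its weight is the product of the two weights. The remaining edge now uses the new coordinate. Once $p$ and the items of all vertices other than $u,v$ are fixed, that edge is a threshold on $\xi$. Hence Lemma~\ref{lem:coreset} shows that the new value estimates the old one.
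\end{proof}

A set of vertices is \emph{labeled} if each of their items carries an integer label, and solutions must use the same label throughout the set. Unless stated otherwise, we do not count this requirement among the edges. If all vertices are labeled, the system \emph{splits}: its value is a sum over one unlabeled system per label, and these systems have the same graph and total size $|S|$.

\begin{lemma}[Cutting]\label{lem:cut}
Suppose $S$ contains the comparisons $z_1<\dots<z_r$, where $r\ge2$. Then $S$ reduces to $O(L)$ systems in which the vertices owning $z_1,\dots,z_r$ are labeled and one of these comparisons is deleted. Their solutions partition those of $S$.
\end{lemma}
\begin{proof}
Shift the coordinates to be nonnegative. In a solution, let $I$ be the smallest dyadic interval containing $z_1$ and $z_r$. For some $1\le i<r$, its left half contains $z_1,\dots,z_i$ and its right half contains the rest. Create one system for each choice of $|I|$ and $i$. Label each item by the dyadic interval of that length containing its coordinate. Discard items lying in the wrong half, and items that would receive two different labels. When the labels agree, $z_i<z_{i+1}$ holds automatically.
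\end{proof}

We say that $v$ \emph{lies between} $a$ and $b$ if one coordinate of $v$ is strictly bounded from below by a coordinate of $a$ and from above by a coordinate of $b$. In a chain system, every vertex of degree three has a coordinate that is bounded from both sides.

\begin{lemma}[Triangle contraction]\label{lem:triangle}
Let $a,v,b$ be pairwise adjacent vertices of degree at most three, with $v$ between $a$ and $b$. Then $S$ reduces to systems whose graph is obtained by merging $a,v,b$ and deleting the edges among them. The other vertices keep their items.
\end{lemma}
\begin{proof}
Cut the two comparisons that place $v$ between $a$ and $b$. By symmetry, consider a resulting system where the edge $vb$ is deleted. Treat the labels as coordinates. Express their agreement by two weak inequalities between $a$ and $v$, and two between $a$ and $b$. Now each of $v$ and $b$ has at most one edge that does not go to $a$. Absorb both into $a$.
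\end{proof}

We call the operations of Lemmas~\ref{lem:absorb} and~\ref{lem:triangle} \emph{contractions}. They preserve connectivity and never increase the excess. A triangle contraction decreases the excess, and so does an absorption across parallel edges.

\subsection{Proof of Theorem~\ref{thm:six}}

\begin{lemma}[Excess two]\label{lem:excess}
Let $S$ be a connected chain system with at most seven vertices. If some sequence of contractions, possibly empty, brings its excess to at most two, then $S$ is easy.
\end{lemma}
\begin{proof}
Perform these contractions, and then absorb vertices for as long as possible. If one vertex remains, return its total weight. Otherwise, the remaining graph $(V,E)$ has at least three vertices and minimum degree at least three, and no vertex of degree three has parallel edges. From $3|V|\le2|E|\le2|V|+4$ we get $|V|\le4$. If $|V|=3$, then $|E|\le5$, so some vertex has degree three and two of its edges are parallel. Hence $|V|=4$, all degrees equal three, and the graph is $K_4$.

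These four vertices arose from at most seven, so one of them took part in no contraction. It has degree three, and therefore lies between two of its neighbors. Contract this triangle. Two vertices remain, and one absorbs the other.
\end{proof}

Theorem~\ref{thm:six} is a special case of the following lemma.

\begin{lemma}\label{lem:axial}
Axial systems with at most six vertices are easy.
\end{lemma}
\begin{proof}
We use induction on the number of vertices plus edges. We may assume that the system is connected and has $r\ge2$ vertices. If it has only one $x$-chain or only one $y$-chain, cut that chain. This labels all vertices, so we can split into axial systems with fewer edges. Otherwise there are at least four chains. The excess is then at most $r-4\le2$, and Lemma~\ref{lem:excess} applies.
\end{proof}

\section{Almost All Configurations of $7$-Patterns via a Third Separator}\label{sec:seven}

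From now on $k=7$, and until Section~\ref{sec:hard} there are no colors.

\subsection{Configurations}

Cut the $x$-chain and split, and then do the same with the $y$-chain. This writes $X$ exactly as a sum of values of axial systems, which we call \emph{configurations}. A configuration is specified by a product $R$ of two dyadic intervals, and by one of $36$ choices for the two deleted edges. It has two $x$-chains and two $y$-chains, so its excess is three. The list of each vertex consists of \emph{all} input points in one quadrant of $R$, with unit weights.

Let $m_R$ and $X_R$ be the numbers of input points and of $\sigma$-copies in $R$. We consider only boxes with $m_R>0$. Each point lies in $O(L^2)$ boxes, so
\begin{equation}\label{eq:boxes}
\sum_Rm_R=O(L^2n)\qquad\text{and}\qquad\sum_RX_R=O(L^2X).
\end{equation}

The vertices common to an $x$-chain and a $y$-chain form a \emph{group}. The four groups, some of which may be empty, correspond to the four quadrants. Two groups are \emph{adjacent} if they share a chain, and \emph{opposite} otherwise. A \emph{corner} is a vertex with exactly one comparison on each of its two coordinates.

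\begin{proposition}\label{prop:classify}
A configuration is easy unless, up to renaming vertices, reversing chains, and exchanging the axes, its $x$-chains $A,A'$ and its $y$-chains $B,B'$ are of one of the following types:
\[
\begin{array}{l|cccc}
 & A & B & A' & B'\\ \hline
\text{Type I} & (u_1,p_1,p_2,u_2) & (u_1,q_1,q_2,u_2) & (q_1,h,q_2) & (p_1,h,p_2)\\
\text{Type II} & (p_1,u_1,u_2,p_2) & (u_1,q_1,q_2,u_2) & (q_1,h,q_2) & (p_1,h,p_2)
\end{array}
\]
\end{proposition}

\subsection{Spreading Labels and Removing Corners}

Cutting one of the four chains labels only the vertices on it. The next lemma passes the label to further vertices.

\begin{lemma}[Spreading]\label{lem:spread}
Consider a chain system with some labeled vertices and an unlabeled vertex $v$. Suppose that one coordinate of $v$ is compared only with labeled vertices, and the other occurs in at most one comparison. Then the system reduces to one with the same chains in which $v$ is labeled too.
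\end{lemma}
\begin{proof}
Call the two coordinates $\xi$ and $\xi'$, respectively. Fix a label $\ell$, and let $n_\ell$ be the number of items carrying it. The coordinates of these items divide the line into $O(n_\ell)$ parts, each a point or an open interval. Under label $\ell$, the comparisons on $\xi$ depend only on the part containing $\xi$.

For each part, take a coreset for $\xi'$ among the items of $v$ whose $\xi$ lies in that part. Use the direction of the comparison on $\xi'$, if there is one. Turn each coreset value into an item with label $\ell$, with $\xi$ set to any integer in the part. These items, over all $\ell$, form the new list of $v$. There are $\tO(\sum_\ell n_\ell)$ of them. For every choice of items at the other vertices with a common label, the new weight compatible with that choice estimates the old one.
\end{proof}

We can also lengthen a chain before cutting it, by replacing a corner with monotone staircases. The construction resembles shallow cuttings \cite{Mat92}, and a related elimination of variables through monotone step functions appears in \cite{Cha13}. The bound on the number of steps will be needed in Section~\ref{sec:exceptional}.

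\begin{lemma}[Staircases]\label{lem:stairs}
Given at most $m\le n$ points, let $N(s,t)$ count those with $x>s$ and $y<t$. In time $\tO(m)$ we can find $O(L/\delta)$ integers $1\le c_i\le m$ and nondecreasing step functions $g_i$, where $g_i$ takes $O(m/c_i)$ values, such that for all $s,t$,
\[
(1-3\delta)N(s,t)\le\sum_ic_i\cdot\mathbf 1[g_i(s)<t]\le N(s,t).
\]
\end{lemma}
\begin{proof}
Set $\theta_0=0$, $c_i=1+\lfloor\delta\theta_{i-1}\rfloor$, and $\theta_i=\theta_{i-1}+c_i$. We use the indices $i\ge1$ with $\theta_i\le m$. There are $O(L/\delta)$ of them, since $\theta_i\ge(1+\delta)\theta_{i-1}$.

Sort the points by decreasing $x$. Those with $x>s$ form a prefix. Round its length down to a multiple of $c_i$, and let $g_i(s)$ be the $\theta_i$-th smallest $y$-coordinate in the shortened prefix, or $\infty$ if there is none. Then $g_i$ is nondecreasing and takes at most $m/c_i+1$ values, each found by range queries.

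Write $N=N(s,t)$. The condition $g_i(s)<t$ implies $N\ge\theta_i$, and is implied by $N\ge\theta_i+c_i-1$. This settles the case $N=0$. Otherwise, let $\theta_j\le N<\theta_{j+1}$. The indicator is $0$ for $i>j$. It is $1$ for $i<j$, because $c_i\le c_{i+1}$, and also for $i=j$ if $c_j=1$. So the sum is at most $N$, and falls short of $N$ by at most $(c_{j+1}-1)+2(c_j-1)\le3\delta N$.
\end{proof}

\begin{lemma}[Corner removal]\label{lem:corner}
In a chain system, let $v$ be a corner with at most $n$ items, all of unit weight. Suppose that its two chains are distinct, and so are its two neighbors. Then the system reduces to chain systems in which $v$ is deleted and its two chains are joined by an edge between its neighbors. The other items keep their weights.
\end{lemma}
\begin{proof}
Orient the chains so that the first ends with $s<x(v)$ and the second begins with $y(v)<t$. Given the other items, there are $N(s,t)$ choices for $v$. By Lemma~\ref{lem:stairs}, it suffices to consider systems where $v$ is replaced by a condition $g(s)<t$, with $g$ nondecreasing.

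Recode each value $z$ on the first chain as $(g(z),1,z)$, and each value $z$ on the second as $(z,0,0)$. Replace these triples by their lexicographic ranks. The recoding is strictly increasing on each chain, and the code of $s$ is smaller than the code of $t$ exactly when $g(s)<t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:classify}}

A disconnected configuration is easy by Lemma~\ref{lem:axial}. So is one with a vertex of degree one, since absorbing that vertex leaves an axial system on six vertices. We therefore assume that the graph is connected and has minimum degree at least two. Corner removal preserves these properties, as well as the excess.

\paragraph{One more cut suffices.}
Suppose that, possibly after removing corners, we can cut a chain and spread the label to all vertices. After splitting, we have chain systems with one edge fewer. If the deleted edge is not a bridge, the excess becomes two. If it is a bridge, then neither side is a tree, by the degree assumption. The two sides then have nonnegative excesses that sum to two. In both cases Lemma~\ref{lem:excess} shows that the configuration is easy.

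\paragraph{Five easy situations.}
A configuration is easy in each of the following situations. In treating each one, we assume that the earlier ones do not occur.
\begin{enumerate}[(a)]
\item \emph{A vertex of degree at most three has parallel edges.} Absorb it across these edges and apply Lemma~\ref{lem:excess}.

\item \emph{A chain has at most two vertices.} Say it is a $y$-chain, and cut the other $y$-chain. Each vertex of the short chain has at most one $y$-comparison. Its $x$-neighbors are labeled, as (a) does not occur. So the label spreads to it. From now on, all chains have length three or four.

\item \emph{The middle vertex of a chain $(a,v,b)$ has degree at most three.} Again say it is a $y$-chain. The ends $a,b$ also have degree at most three, and by (a) neither is an $x$-neighbor of $v$. If $a$ and $b$ are adjacent, contract the triangle and apply Lemma~\ref{lem:excess}. Otherwise cut the other $y$-chain. Spread the label to $a$ and $b$ through their $x$-coordinates, and then to $v$ through its $y$-coordinate.

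\item \emph{Two adjacent groups each contain a corner.} These corners are the two ends of the shared chain, so they are not neighbors. Remove both. The joined chain includes both $x$-chains or both $y$-chains, so cutting it labels every vertex.

\item \emph{A group contains a corner, and the opposite group $G$ has at most two vertices, has no vertex of degree four, and is not the middle pair of a chain of length four.} Remove the corner and cut the joined chain. This labels all vertices outside $G$. The label spreads to any vertex of degree at most three whose neighbors are all labeled, so we are done if $G$ spans no edge. Otherwise, by (a), it spans exactly one edge. One endpoint of this edge is an end of the chain containing the edge. Spread the label to that vertex through its other coordinate, and then to the second vertex.
\end{enumerate}

\paragraph{What remains.}
Assume that none of (a)--(e) occurs. Let $A,B$ be the $x$-chain and the $y$-chain of length four, and $A',B'$ those of length three. The groups are
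\[
U=A\cap B,\qquad P=A\cap B',\qquad Q=A'\cap B,\qquad H=A'\cap B'.
\]
If $|U|=j$, then $|P|=|Q|=4-j$ and $|H|=j-1$. By connectivity, $j\in\{1,2,3\}$. Let $b$ be the middle vertex of $B'$. By (c) it has degree four, and by (a) its two $x$-neighbors lie outside $B'$. The symmetric statement holds for the middle vertex of $A'$.

If $j=1$, then $b$ lies on $A$, which has only one vertex outside $B'$. This is impossible.

If $j=3$, then $A'$ has only one vertex outside $B'$, so $b\notin H$. Thus $b$ is the only vertex of $P$, and it is interior to $A$. Symmetrically, the only vertex of $Q$ is the middle of $A'$ and is interior to $B$. The four ends of $A$ and $B$ therefore belong to the three vertices of $U$, so $U$ contains a corner. Both vertices of $H$ are ends of $A'$ and of $B'$. Hence (e) occurs, a contradiction.

So $j=2$. Write $H=\{h\}$, and suppose first that $h$ has degree less than four. By (c), it is then a corner, and $b\in P$. The $x$-neighbors of $b$ are the two vertices of $U$, so the other vertex of $P$ is an end of $A$. It is also an end of $B'$, so (d) occurs.

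Hence $h$ is the middle vertex of both $A'$ and $B'$, whose ends form $Q$ and $P$, respectively. If all ends of $A$ and $B$ lie in $U$, we have Type I. Otherwise, by symmetry, an end of $A$ lies in $P$, and it is a corner. Since (e) does not occur, $Q$ is the middle pair of $B$. The vertices of $U$ are then the ends of $B$. Since (d) does not occur, neither is an end of $A$. This is Type II. \qed

\section{Remaining Configurations via Supersaturation}\label{sec:exceptional}

For Types I and II we allow an additive error, measured against all copies of $\sigma$ in the box.

\begin{lemma}\label{lem:exceptional}
Let $S$ be a configuration of Type I or II in a box $R$, and let $\eta\in(0,1)$. In deterministic time $\tO(m_R/\eta)$ we can compute a number between $(1-O(\delta))Z(S)-\eta X_R$ and $Z(S)$.
\end{lemma}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
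For $k\le6$, use Theorem~\ref{thm:six}. For $k=7$, sum over all configurations, using Proposition~\ref{prop:classify}, or Lemma~\ref{lem:exceptional} with $\eta=\delta/L^2$. By \eqref{eq:boxes}, the total time is $\tO(n)$, and the additive errors sum to $O(\delta)X$. The output lies between $(1-O(\delta))X$ and $X$, which suffices by the choice of $\delta$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:exceptional}. We write $m=m_R$.

\subsection{Two Facts About Grids}

A \emph{grid} consists of disjoint $x$-intervals, called columns, and disjoint $y$-intervals, called rows. We view a set of cells as a bipartite graph between columns and rows. Average degrees are always taken over non-isolated vertices.

\begin{theorem}[Marcus and Tardos \cite{MT04}]\label{thm:MT}
For every pattern $\sigma$ there is $\kappa\ge1$ such that any set of more than $\kappa N$ cells of an $N\times N$ grid contains cells, in distinct rows and distinct columns, that form a copy of $\sigma$.
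\end{theorem}

Put $K=4\kappa$. Fishelson and Gunby \cite{FG19} derived a supersaturation bound for square matrices from Theorem~\ref{thm:MT} by sampling. The same argument gives the rectangular version that we need.

\begin{lemma}[Supersaturation]\label{lem:super}
Consider $e\ge1$ cells of a grid, each containing at least $w$ input points of $R$. If the average degrees $d_1$ of the rows and $d_2$ of the columns are both at least $K$, then
\[
X_R\ge\frac{ew}{2}\left(\frac{d_1d_2w}{K^2}\right)^6.
\]
\end{lemma}
\begin{proof}
Any $e'$ cells in a grid with $N'$ rows and columns in total contain at least $e'-\kappa N'$ copies of $\sigma$. Otherwise, deleting one cell from each copy would contradict Theorem~\ref{thm:MT}.

Independently keep each of the $e/d_1$ rows with probability $K/d_2$, and each of the $e/d_2$ columns with probability $K/d_1$. Let $\rho=K^2/(d_1d_2)$. In expectation we keep $\rho e$ cells, $\rho e/K$ rows, and $\rho e/K$ columns, and hence at least $\rho e/2$ copies. Each copy survives with probability $\rho^7$, so the original cells contain at least $e/(2\rho^6)$ copies. Each of these gives at least $w^7$ copies among the input points, and all of those are distinct.
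\end{proof}

Put $\lambda=2L^2$. A nonempty set of cells is a \emph{piece of weight $w$} if each cell contains between $w$ and $2w$ points and, on each side, the maximum degree is at most $\lambda$ times the average degree. Decompositions into such nearly uniform parts are standard; see \cite{ANS07}.

\begin{lemma}\label{lem:pieces}
Given at most $m$ points in a grid, the nonempty cells can be partitioned into $O(L^4)$ pieces in time $\tO(m)$.
\end{lemma}
\begin{proof}
First divide the cells into $L$ classes by their number of points, rounded down to a power of two. Within a class of $e$ cells, classify the cells by the degrees of their row and column, rounded in the same way. Some subclass has at least $e/L^2$ cells. If its rows have degrees in $[d,2d)$ in the class, then there are at most $e/d$ of them. So within the subclass their average degree is at least $d/L^2$, and their maximum degree is below $2d$. The same holds for columns, so the subclass is a piece. Remove it, recompute the degrees, and repeat. The class is exhausted after $O(L^3)$ rounds.
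\end{proof}

\subsection{Reduction to a Sum over Triangles}

\paragraph{Closing a chain.}
In both types, one group consists of two corners that are the ends of both of its chains. This group is $\{u_1,u_2\}$ in Type I and $\{p_1,p_2\}$ in Type II. Orient one of these chains from the first corner to the second, and the other from the second to the first.

Given the other five items, the two corners are chosen independently. Apply Lemma~\ref{lem:stairs} to both. This estimates $Z(S)$ by a sum of $O(L^2/\delta^2)$ terms $cc'Z(S')$, where $S'$ has five unit-weight vertices and two staircase conditions. Fix one term, and name the coefficients so that $c\ge c'$.

Use the staircase with coefficient $c'$ to join the two chains, as in Lemma~\ref{lem:corner}. We get a chain $z_1<\dots<z_r$, with $r=4$ in Type I and $r=3$ in Type II. The recoding is strictly increasing on each of the two chains. So the other staircase becomes a \emph{closing comparison}
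\[
g(z_r)<z_1,
\]
where $g$ is nondecreasing and takes $O(m/c)$ values. We replace infinite values of $g$ by integers beyond the range of the coordinates, and store $g(z_r)$ as an extra coordinate. We call the chain together with this edge the \emph{closed chain}. The other two chains are \emph{open}.

\paragraph{Cutting the closed chain with few labels.}
Discard the items with $g(z_r)\ge z_r$, which occur in no solution. Set $b_0=\infty$. Given $b_j$, let $\zeta_j$ be the largest remaining value of $z_r$ that is at most $b_j$, and put $b_{j+1}=g(\zeta_j)<b_j$. If there is no such value, put $b_{j+1}=-\infty$ and stop. The intervals $I_j=(b_{j+1},b_j]$ partition the line. Their finite endpoints are distinct values of $g$, so there are $O(m/c)$ intervals.

If $z_r\in I_j$, then $z_r\le\zeta_j$, and $z_r>\zeta_{j+1}$ whenever $\zeta_{j+1}$ exists. By monotonicity,
\[
b_{j+2}\le g(z_r)\le b_{j+1}.
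\]
By the first inequality, every solution with $z_r\in I_j$ has $z_1,\dots,z_r\in I_j\cup I_{j+1}$. Fix the parity of $j$, and the number $i\in\{0,\dots,r-1\}$ of these coordinates that lie in $I_{j+1}$. Each item on the closed chain now determines $j$. We take $j$ as its label, and discard the item if $j$ is out of range or has the wrong parity.

When the labels agree, one comparison holds automatically and can be deleted. For $i\ge1$ it is $z_i<z_{i+1}$. For $i=0$ it is the closing comparison, by the second inequality. Since the parity is fixed, different labels correspond to disjoint intervals $I_j\cup I_{j+1}$.

Finally, cut the two open chains by Lemma~\ref{lem:cut}. Altogether, the solutions of $S'$ are partitioned into $O(L^2)$ cases. Fix one case. It has three families of labels, one for each chain.

\paragraph{Cells and triangles.}
Three groups remain: $\{h\}$ and two pairs. Each of the three chains covers two of the groups. Each group lies on two of the chains, which contain its $x$-coordinates and its $y$-coordinates, respectively. Undoing the monotone recoding, the labels of these two chains give disjoint columns and disjoint rows in the group's quadrant.

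Place all input points of that quadrant in this grid. The nonempty cells form a bipartite graph between two label families, and the three groups together give a tripartite graph. In any solution, the vertices of a group take their points from a single cell, and the three cells form a triangle $\tau$ of this graph. Let $Z_\tau$ be the number of solutions with triangle $\tau$. Our task is to approximate $cc'\sum_\tau Z_\tau$.

\begin{lemma}\label{lem:evaluate}
After $\tO(m)$ preprocessing, $Z_\tau$ can be estimated in time $\tO(w)$ whenever one of the three cells of $\tau$ has at most $w$ points.
\end{lemma}
\begin{proof}
Before the cuts, the graph of $S'$ is a wheel with hub $h$. Its rim is $p_1p_2q_2q_1$ in Type I and $u_1u_2q_2q_1$ in Type II. The subgraph induced by any two groups is a cycle, and this cycle contains all edges of the chain covering those groups.

Delete the three cut edges in the following order: the one on $A'$, the one on the other open chain, and the one on the closed chain. Each time, the corresponding cycle is still intact just before the deletion. So the remaining graph is connected. It has five vertices and five edges, and hence exactly one cycle. No two groups contain a cycle any longer, so this cycle meets all three groups.

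In the group of the given cell, choose a vertex on the cycle, and try each of its at most $w$ items in the cell. This item and the three labels restrict each other vertex to a box. The other vertices induce a forest, so Lemma~\ref{lem:forest} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exceptional}}

Let $D=\lceil C L^7/(\delta\eta)\rceil$ for a large constant $C$, so that in particular $D\ge\lambda K$. Partition each of the three bipartite graphs by Lemma~\ref{lem:pieces}. Every triangle belongs to exactly one of the $O(L^{12})$ triples of pieces.

Fix a triple, numbered so that its weights satisfy $w_1\ge w_2\ge w_3$. Let $e_i$ be the number of cells in piece $i$, so that $e_iw_i\le m$. Define
\[
\Delta=\max_i\ w_i\cdot(\text{maximum degree of piece }i).
\]
Then $w_1\le\Delta$, and all degrees in piece $i$ are at most $\Delta/w_i$. The algorithm follows the first of three cases that applies.

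\paragraph{Case 1: some piece has maximum degree at most $D$ on one side.}
That side is a label family shared with another piece $j$. Extend each edge of piece $j$ in at most $D$ ways through the low-degree piece, and look up the third edge. This lists all triangles of the triple. Estimate each $Z_\tau$ by Lemma~\ref{lem:evaluate}, using the cell from piece $j$. The time is $\tO(De_jw_j)=\tO(m/\eta)$.

\paragraph{Case 2: $c\ge\Delta^2/w_1$.}
Pieces $1$ and $2$ together meet all three label families. Each label of the closed chain therefore lies on at most $\Delta^2/(w_1w_2)$ paths consisting of one edge from each of these pieces. List these paths for all $O(m/c)$ such labels, and look up the third edge. Estimate each $Z_\tau$ using the cell from piece $2$. The time is
\[
\tO\left(\frac mc\cdot\frac{\Delta^2}{w_1w_2}\cdot w_2\right)=\tO(m).
\]

\paragraph{Case 3: otherwise.}
We discard the triple. To bound the loss, let piece $j$ attain $\Delta$, and let $i\ne j$. The triple has at most $e_j\Delta/w_i$ triangles. A solution has five points, including one from the cell of piece $j$ and one from the cell of piece $i$. So $Z_\tau\le32\,w_jw_iw_1^3$. Since $c'\le c<\Delta^2/w_1$, the loss is at most
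\begin{equation}\label{eq:loss}
\frac{\Delta^4}{w_1^2}\cdot\frac{e_j\Delta}{w_i}\cdot32\,w_jw_iw_1^3
=32\,e_jw_j\Delta^5w_1\le32\,e_jw_j\Delta^6.
\end{equation}

On the other hand, the maximum degrees on both sides of piece $j$ exceed $D$, and one of them equals $\Delta/w_j$. Its average degrees $d_1,d_2$ are therefore at least $D/\lambda\ge K$, and they satisfy $d_1d_2w_j\ge\Delta D/\lambda^2$. Lemma~\ref{lem:super} gives
\[
X_R\ge\frac{e_jw_j}{2}\left(\frac{\Delta D}{\lambda^2K^2}\right)^6.
\]
Comparing with \eqref{eq:loss}, the loss is at most $64(\lambda K)^{12}D^{-6}X_R=O(L^{24}D^{-6})X_R$.

\paragraph{Running time and approximation guarantee.}
Over all pairs of staircases and all cuts, there are $O(L^{16}/\delta^2)=\tO(1)$ triples. So the total time is $\tO(m/\eta)$. The contribution of every triple in Cases 1 and 2 is estimated. The triples in Case 3 contribute $O(L^{40}\delta^{-2}D^{-6})X_R$ in total, which is at most $\eta X_R$ when $C$ is large enough. \qed

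\section{Hardness of Colored $7$-Patterns}\label{sec:hard}

The reduction enforces equalities through opposing chains of inequalities, as do the parameterized reductions in \cite{BKM21,Opl26}. It produces a colored version of Type I.

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
From left to right, name the entries of $1574263$ as $u_1,p_1,p_2,u_2,q_1,h,q_2$. From bottom to top, their order is $u_1,q_1,q_2,u_2,p_1,h,p_2$.

Assume that the graph has no isolated vertices, and identify its vertices with integers. Create the following points, where each edge is taken in both orientations and coordinates are ordered lexicographically.
\[
\begin{array}{c|l|l|l}
\text{color}&\text{one point for each}&x&y\\ \hline
u_1&\text{vertex }a&(0,a,-\infty,0)&(0,-a,-\infty,0)\\
u_2&\text{vertex }a&(0,a,+\infty,0)&(0,-a,+\infty,0)\\
p_1&\text{edge }(a,b)&(0,a,-b,1)&(1,b,1,a)\\
p_2&\text{edge }(a,b)&(0,a,-b,2)&(1,b,3,a)\\
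q_1&\text{edge }(a,c)&(1,c,1,a)&(0,-a,-c,1)\\
q_2&\text{edge }(a,c)&(1,c,3,a)&(0,-a,-c,2)\\
h&\text{edge }(b,c)&(1,c,2,b)&(1,b,2,c)
\end{array}
\]
No two points share an $x$-coordinate or a $y$-coordinate, so sorting gives a colored permutation of length $O(M)$. The seven points associated with a triangle $(a,b,c)$ form a colored copy.

Conversely, take a colored copy, and write $a(\cdot),b(\cdot),c(\cdot)$ for the parameters of its points. The two orders give
\[
a(u_1)\le a(p_1)\le a(p_2)\le a(u_2)\le a(q_2)\le a(q_1)\le a(u_1),
\]
so these six values are equal. The $x$-order of $p_1,p_2$ then gives $b(p_1)\ge b(p_2)$, while the $y$-order gives $b(p_1)\le b(h)\le b(p_2)$. So the three values of $b$ are equal. Symmetrically, so are the three values of $c$. Hence $(a,b)$, $(a,c)$, and $(b,c)$ are edges, and they form a triangle.
\end{proof}

\end{document}
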